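\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\up{{\boldsymbol{\upsilon}}}
\def\la{\lambda}
\def\al{\alpha}
\def\vep{\varepsilon}
\def\bsa{{\boldsymbol a}}
\def\bse{{\boldsymbol e}}
\def\bsi{{\boldsymbol i}}
\def\bsj{{\boldsymbol j}}
\def\bfU{{\mathbf U}}
\def\bfT{{\mathbf T}}
\def\bsS{{\boldsymbol{\mathcal S}}}
\def\fA{{\boldsymbol{\mathfrak A}}}
\def\fS{{\mathfrak S}}
\def\sH{{\mathcal H}}
\def\sfE{{\mathsf E}}
\def\sfF{{\mathsf F}}
\def\sfK{{\mathsf K}}
\def\sfX{{\mathsf X}}
\def\ro{\operatorname{ro}}
\def\co{\operatorname{co}}
\def\wt{\operatorname{wt}}
\def\hgt{\operatorname{ht}}
\def\inv{\operatorname{inv}}
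\def\diag{\operatorname{diag}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\hat{\widehat}

\begin{document}
\baselineskip16pt

\title[A short proof of the realisation theorem]{A short proof of the realisation theorem for $\bfU(\mathfrak{gl}_{m|n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Du and Gu which realises $\bfU(\mathfrak{gl}_{m|n})$ inside the direct product of the quantum Schur superalgebras, with the same basis and the same multiplication formulas. The formulas come from writing each standard basis element as a tensor product of its columns. The isomorphism then follows from a one-step induction and a rank count, with no triangular relation and no monomial basis.
\end{abstract}

\maketitle

A presentation by generators and relations does not tell us how to calculate in an algebra. For that one wants a concrete basis, together with rules for multiplying it by the generators. Beilinson, Lusztig and MacPherson \cite{BLM} found such a realisation of quantum $\mathfrak{gl}_n$ by means of flag varieties and quantum Schur algebras. Du and Gu \cite{DG} extended it to the super case. They defined elements $A(\bsj)$ in the direct product of the quantum Schur superalgebras, computed their products with the generators, and proved that they form a basis of a subalgebra isomorphic to $\bfU(\mathfrak{gl}_{m|n})$.

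The proof in \cite{DG} has two long parts. The multiplication formulas are extracted from relative norms in the Hecke algebra, using reduced expressions of double coset representatives. The isomorphism is deduced from a triangular relation, for the Bruhat order, between ordered products of divided powers and the standard basis. Another derivation of the formulas, also by double cosets, is given in \cite{DGZ}.

The simplest approach known to us, and the closest to ours, is that of Du and Zhou \cite{DZ}. They define actions on two polynomial superalgebras, check the defining relations there, and read off formulas for a tensor product of these modules from the comultiplication. They then find the regular representation in a completion of this tensor product, again by a triangular relation and a monomial basis. Their construction takes place outside the Schur superalgebras, and it is related to that of \cite{DG} by comparing formulas obtained separately on the two sides; see also \cite{LYZ}.

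We shorten both parts. First, after a rescaling of tensor space, the normalised basis element $\xi_A$ of \cite{DG} is exactly a tensor product of eigenvectors of the Hecke algebra, one for each column of $A$. So the comultiplication argument of \cite{DZ} applies in the Schur superalgebra itself, and there are no auxiliary modules whose relations need checking. This is a super form, with the normalisation made explicit, of the familiar description of a Schur algebra by tensor products of divided powers \cite{AB,Do}. Secondly, each $A(\bsj)$ is reached from a smaller matrix by a single generator, and one integer attached to the matrices controls all the error terms. The step itself is modelled on one step of the algorithm in \cite{BLM} (compare \cite[Lem.~5.2]{DZ}), but we never have to follow a leading term through a product of such steps. Injectivity is then a comparison of ranks over the Cartan part.

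About $\bfU(\mathfrak{gl}_{m|n})$ we quote only two facts from the early 1990s: the existence of the comultiplication, and the spanning half of the PBW theorem. The first is also used in \cite{DZ}, and the second in \cite{DG}. No result of either paper is assumed.

There are four sections. In \S1 we collect the definitions and the two quoted facts. The factorisation of $\xi_A$ is proved in \S2, the multiplication formulas in \S3, and the realisation theorem in \S4. References to \cite{DG} follow the numbering of its preprint of May 2013.

The following notation is fixed once and for all. The ground field is $\mathbb Q(\up)$, the integers $m,n$ are nonnegative, and $N=m+n>0$. For $1\le i\le N$, put $\hat i=0$ if $i\le m$ and $\hat i=1$ otherwise, and set
$$\up_i=\up^{(-1)^{\hat i}},\qquad c_i=(-1)^{\hat i}\up_i,\qquad [a]=\frac{\up^a-\up^{-a}}{\up-\up^{-1}}.$$
Note that $c_i-c_i^{-1}=\up-\up^{-1}$. The lattice $\mathbb Z^N$ has standard basis $\bse_1,\dots,\bse_N$ and the signed product $\la\centerdot\mu=\sum_i(-1)^{\hat i}\la_i\mu_i$. For $\bsa\in\mathbb Z^N$, write $|\bsa|_0=\sum_{i\le m}a_i$ and $|\bsa|_1=\sum_{i>m}a_i$. The letter $h$ always satisfies $1\le h<N$, and
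$$\al_h=\bse_h-\bse_{h+1},\qquad \beta_h=-\bse_h-\bse_{h+1},\qquad \vep=\delta_{h,m}.$$

\section{Preliminaries}

Let $M(m|n)$ be the set of $N\times N$ matrices $A=(a_{i,j})$ over $\mathbb N$ such that $a_{i,j}\le1$ whenever $\hat i\ne\hat j$. Its subsets of matrices with zero diagonal, of strictly upper triangular matrices and of strictly lower triangular matrices are denoted by $M(m|n)^\pm$, $M(m|n)^+$ and $M(m|n)^-$. We write $\bsa_1,\dots,\bsa_N$ for the columns of $A$, $\ro(A)$ and $\co(A)$ for its vectors of row sums and column sums, and $|A|$ for the sum of its entries. The matrix units are $E_{i,j}$, the zero matrix is $O$, and $A+\mu$ stands for $A+\diag(\mu)$.

\begin{definition}[\cite{Z}]
The superalgebra $\bfU=\bfU(\mathfrak{gl}_{m|n})$ is generated by commuting invertible elements $\sfK_1,\dots,\sfK_N$ and elements $\sfE_h,\sfF_h$, of which only $\sfE_m,\sfF_m$ are odd. With $\widetilde\sfK_h=\sfK_h\sfK_{h+1}^{-1}$ and with $[\ ,\ ]$ the super commutator, the relations are
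\begin{equation}\label{rel}
\begin{gathered}
\sfK_i\sfE_h=\up^{\bse_i\centerdot\al_h}\sfE_h\sfK_i,\qquad
\sfK_i\sfF_h=\up^{-\bse_i\centerdot\al_h}\sfF_h\sfK_i,\\
[\sfE_h,\sfF_k]=\delta_{h,k}\frac{\widetilde\sfK_h-\widetilde\sfK_h^{-1}}{\up_h-\up_h^{-1}},
\end{gathered}
\end{equation}
and, for $\sfX=\sfE$ or $\sfF$ and whenever the indices make sense,
\begin{gather*}
\sfX_h\sfX_k=\sfX_k\sfX_h\quad(|h-k|>1),\\
\sfX_h^2\sfX_k-[2]\sfX_h\sfX_k\sfX_h+\sfX_k\sfX_h^2=0\quad(|h-k|=1,\ h\ne m),\\
\sfX_m^2=0,\qquad[\sfE_m,\sfE_{m-1,m+2}]=0=[\sfF_m,\sfE_{m+2,m-1}].
\end{gather*}
Here the root vectors are given by $\sfE_{h,h+1}=\sfE_h$, $\sfE_{h+1,h}=\sfF_h$ and, for $i<h$,
$$\sfE_{i,h+1}=\sfE_{i,h}\sfE_h-\up_h^{-1}\sfE_h\sfE_{i,h},\qquad
\sfE_{h+1,i}=\sfF_h\sfE_{h,i}-\up_h\sfE_{h,i}\sfF_h.$$
\end{definition}

Let $\bfU^+$ and $\bfU^-$ be the subalgebras generated by the $\sfE_h$ and by the $\sfF_h$. These are the two facts that we quote.
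\begin{itemize}
\item[(F1)] (\cite[\S II]{Z}) $\bfU$ is a Hopf superalgebra with $\Delta(\sfK_i)=\sfK_i\otimes\sfK_i$ and
$$\Delta(\sfE_h)=\sfE_h\otimes\widetilde\sfK_h+1\otimes\sfE_h,\qquad
\Delta(\sfF_h)=\sfF_h\otimes1+\widetilde\sfK_h^{-1}\otimes\sfF_h.$$
\item[(F2)] (\cite{Z,Y}; see also \cite{DW} and \cite[\S\S3.8--3.10]{TK}) For a suitable fixed order of the factors, the monomials $\prod_{i\neq j}\sfE_{i,j}^{a_{i,j}}$ with $A\in M(m|n)^+$ span $\bfU^+$, and those with $A\in M(m|n)^-$ span $\bfU^-$.
\end{itemize}

The natural supermodule $V$ has a basis $w_1,\dots,w_N$, where $w_a$ has parity $\hat a$, and
$$\sfK_iw_a=\up_i^{\delta_{i,a}}w_a,\qquad \sfE_hw_a=\delta_{a,h+1}w_h,\qquad\sfF_hw_a=\delta_{a,h}w_{h+1}.$$
By (F1), $\bfT=\bigoplus_{r\ge0}V^{\otimes r}$ is a $\bfU$-supermodule. It has a basis $w_\bsi=w_{i_1}\otimes\cdots\otimes w_{i_r}$ indexed by the words $\bsi$ in the letters $1,\dots,N$. The weight $\wt(\bsi)\in\mathbb N^N$ counts the occurrences of each letter. For $\la\in\mathbb N^N$, let $\bfT_\la$ be the span of the $w_\bsi$ of weight $\la$, let $\bsi_\la=1^{\la_1}\cdots N^{\la_N}$ be the increasing word of that weight, and put $w_\la=w_{\bsi_\la}$. Then $\sfK_i$ acts on $\bfT_\la$ as $\up_i^{\la_i}$. For $x_j\in\bfT_{\bsa_j}$ and $x=x_1\otimes\cdots\otimes x_s$, the comultiplication and the sign rule give
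\begin{equation}\label{leibniz}
\begin{aligned}
\sfE_hx&=\sum_k(-1)^{\vep\sum_{j<k}|\bsa_j|_1}\,\up^{\sum_{j>k}\bsa_j\centerdot\al_h}\;x_1\otimes\cdots\otimes\sfE_hx_k\otimes\cdots\otimes x_s,\\
\sfF_hx&=\sum_k(-1)^{\vep\sum_{j<k}|\bsa_j|_1}\,\up^{-\sum_{j<k}\bsa_j\centerdot\al_h}\;x_1\otimes\cdots\otimes\sfF_hx_k\otimes\cdots\otimes x_s.
\end{aligned}
\end{equation}

Define an operator $R$ on $V\otimes V$ by
\begin{equation}\label{R}
Rw_{ab}=\begin{cases}
(-1)^{\hat a\hat b}w_{ba},&\text{if }a<b;\\
c_aw_{aa},&\text{if }a=b;\\
(-1)^{\hat a\hat b}w_{ba}+(\up-\up^{-1})w_{ab},&\text{if }a>b,
\end{cases}
\end{equation}
and let $R_p$ be $R$ acting in places $p,p+1$ of $V^{\otimes r}$. Let $\sH_r$ be the Hecke algebra of $\fS_r$, with generators $H_1,\dots,H_{r-1}$ satisfying the braid relations and $(H_p-\up)(H_p+\up^{-1})=0$. The rule $xH_p=R_px$ is the usual right action of $\sH_r$ on $V^{\otimes r}$ \cite{Ma,Mi}. The \emph{quantum Schur superalgebras} and their direct product are
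$$\bsS(m|n,r)=\End_{\sH_r}(V^{\otimes r}),\qquad\bsS(m|n)=\prod_{r\ge0}\bsS(m|n,r).$$
Endomorphisms are written on the left and graded by their effect on parity.

The next lemma is well known \cite{Mi}. We include the check in order to fix conventions.

\begin{lemma}\label{eta}
The action of $\bfU$ commutes with every $R_p$. Hence it defines a superalgebra homomorphism $\eta:\bfU\to\bsS(m|n)$.
\end{lemma}
\begin{proof}
Since $R$ preserves weights, it commutes with the $\sfK_i$, and \eqref{leibniz} reduces the claim for $\sfX=\sfE_h,\sfF_h$ to the case $r=2$. Put $g=h+1$. If at most one of $a,b$ lies in $\{h,g\}$, then $\sfX$ acts on $w_{ab}$ and $w_{ba}$ as $\sfX\otimes1+1\otimes\sfX$. This commutes with the signed flip and does not change which of the two letters is larger, so $R\sfX w_{ab}=\sfX Rw_{ab}$.

For the remaining tensors, put $x=w_{hg}$ and $y=Rx=(-1)^{\hat h}w_{gh}$, so that $Ry=x+(\up-\up^{-1})y$. Then $\sfE_hw_{hh}=0=\sfF_hw_{gg}$ and
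\begin{align*}
\sfE_hx&=w_{hh},&\sfE_hy&=c_hw_{hh},&\sfE_hw_{gg}&=\up_g^{-1}(x+c_gy),\\
\sfF_hx&=w_{gg},&\sfF_hy&=c_gw_{gg},&\sfF_hw_{hh}&=\up_h^{-1}(x+c_hy).
\end{align*}
For $c=c_h$ or $c_g$ we have $1+(\up-\up^{-1})c=c^2$, and therefore $R(x+cy)=c(x+cy)$. The commutation follows from these two identities.
\end{proof}

We write $K_i,E_h,F_h$ for the images of $\sfK_i,\sfE_h,\sfF_h$ under $\eta$.

\section{The standard basis as a tensor product of columns}

For $1\le j\le N$, let
$$\Gamma_j=\bigoplus_{r\ge0}\{x\in V^{\otimes r}\mid R_px=c_jx\text{ for }1\le p<r\}.$$
By Lemma \ref{eta}, this is a $\bfU$-submodule of $\bfT$, and it is the sum of its weight spaces. Call $\bsa\in\mathbb Z^N$ \emph{$j$-admissible} if it can be the $j$th column of a matrix in $M(m|n)$. For such a vector, put $\pi(\bsa)=\sum_{i<k}a_ia_k$ and
\begin{equation}\label{gamma}
\gamma_j(\bsa)=\up_j^{-\pi(\bsa)}\sum_{\wt(\bsi)=\bsa}\Bigl(\prod_{p<p',\ i_p>i_{p'}}(-1)^{\hat{i_p}\hat{i_{p'}}}c_j\Bigr)w_\bsi.
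\end{equation}
For every other $\bsa$, put $\gamma_j(\bsa)=0$.

\begin{lemma}\label{column}
{\rm(1)} For $\bsa\in\mathbb N^N$, the space $\Gamma_j\cap\bfT_\bsa$ is spanned by $\gamma_j(\bsa)$.

{\rm(2)} If $\bsa$ is $j$-admissible, then
$$\sfE_h\gamma_j(\bsa)=[a_h+1]\gamma_j(\bsa+\al_h),\qquad
\sfF_h\gamma_j(\bsa)=[a_{h+1}+1]\gamma_j(\bsa-\al_h).$$
\end{lemma}
\begin{proof}
(1) By \eqref{R}, a vector $\sum x_\bsi w_\bsi$ lies in $\Gamma_j$ if and only if
$$x_{\cdots ba\cdots}=(-1)^{\hat a\hat b}c_j\,x_{\cdots ab\cdots}\quad(a<b),\qquad x_{\cdots aa\cdots}=0\quad(\hat a\ne\hat j).$$
In weight $\bsa$, the first equations determine all coefficients from that of the increasing word, and the sum in \eqref{gamma} satisfies them. The second equations are vacuous if $\bsa$ is $j$-admissible. Otherwise they force the coefficient of the increasing word to vanish.

(2) By (1), we may assume that $\bsa+\al_h$ is $j$-admissible, and it suffices to find the coefficient of $w_{\bsa+\al_h}$ in $\sfE_h\gamma_j(\bsa)$. The words that contribute arise from $\bsi_{\bsa+\al_h}$ by changing one letter $h$ into $h+1$. If that letter is followed by $s$ letters $h$, where $0\le s\le a_h$, then the word has $s$ inversions, and the sign in \eqref{leibniz} is trivial. So it contributes
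$$\up_j^{-\pi(\bsa)}\bigl((-1)^{\hat h}c_j\bigr)^s\,\up_h^s\,\up_{h+1}^{1-a_{h+1}}=\up_j^{-\pi(\bsa)+2s+1-a_{h+1}}.$$
The equality holds because admissibility forces $\hat h=\hat j$ if $a_h>0$, and $\hat{h+1}=\hat j$ if $a_{h+1}>1$. Since $\pi(\bsa+\al_h)=\pi(\bsa)+a_{h+1}-a_h-1$, the sum over $s$ is $\up_j^{-\pi(\bsa+\al_h)}[a_h+1]$, as required.

For $\sfF_h$, assume that $\bsa-\al_h$ is $j$-admissible. In $\bsi_{\bsa-\al_h}$, change into $h$ the letter $h+1$ that is preceded by $s$ letters $h+1$, where $0\le s\le a_{h+1}$. This word contributes
$$\up_j^{-\pi(\bsa)}\bigl((-1)^{\hat h}c_j\bigr)^s(-1)^{\vep s}\,\up_h^{1-a_h}\,\up_{h+1}^{s}=\up_j^{-\pi(\bsa)+2s+1-a_h},$$
because $\hat{h+1}=\hat j$ if $a_{h+1}>0$, and $\hat h=\hat j$ if $a_h>1$. The sum over $s$ is $\up_j^{-\pi(\bsa-\al_h)}[a_{h+1}+1]$.
\end{proof}

\begin{proposition}\label{basis}
For $A\in M(m|n)$ with $|A|=r$, there is a unique $\xi_A\in\bsS(m|n,r)$ such that
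\begin{equation}\label{xi}
\xi_A(w_\la)=\delta_{\la,\co(A)}\,\gamma_1(\bsa_1)\otimes\cdots\otimes\gamma_N(\bsa_N)
\end{equation}
for all weights $\la$ of $V^{\otimes r}$. These elements form a basis of $\bsS(m|n,r)$.
\end{proposition}
\begin{proof}
Cut the places $1,\dots,r$ into consecutive blocks of sizes $\la_1,\dots,\la_N$. The corresponding parabolic subalgebra of $\sH_r$ acts on $w_\la$ by a character $\chi_\la$, whose value on each generator of the $j$th block is $c_j$. By the first case of \eqref{R}, $w_\la$ generates $\bfT_\la$. As $\dim\bfT_\la=[\fS_r:\fS_\la]$, the module $\bfT_\la$ is induced from $\chi_\la$. By Frobenius reciprocity, evaluation at $w_\la$ identifies $\Hom_{\sH_r}(\bfT_\la,V^{\otimes r})$ with the $\chi_\la$-eigenspace of $V^{\otimes r}$, which is
$$(\Gamma_1\cap V^{\otimes\la_1})\otimes\cdots\otimes(\Gamma_N\cap V^{\otimes\la_N}).$$
Now apply Lemma \ref{column}(1).
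\end{proof}

It remains to see that this is the basis used by Du and Gu. Let $\inv(\bsi)$ be the number of inversions of $\bsi$, put $b(\la)=\sum_i(-1)^{\hat i}\binom{\la_i}2$, and set
$$v_\bsi=\up^{\inv(\bsi)+b(\wt(\bsi))}w_\bsi,\qquad T_p=\up H_p.$$
Then \eqref{R} becomes the action of the $T_p$ on the $v_\bsi$ given in \cite[\S1]{DG}. Let $A\in M(m|n)$ and $\la=\co(A)$, and let $\bsi_A$ be the concatenation of $\bsi_{\bsa_1},\dots,\bsi_{\bsa_N}$. Let $e_A$ be the linear map that sends $v_{\bsi_\la}$ to $v_{\bsi_A}$ and kills all other $v_\bsi$. The standard basis element attached to $A$ in \cite{DGW,DG} is the relative norm $N_{A'}\in\bsS(m|n,|A|)$,
$$N_{A'}(x)=\sum_y\up^{-2\ell(y)}\,e_A(xT_{y^{-1}})\,T_y.$$
Here $y$ runs over the shortest right coset representatives of the Young subgroup whose block sizes are the entries of $A$, read down successive columns. The normalised element of \cite[\S5]{DG} is $\up^{-d(A)}N_{A'}$, where\footnote{In \cite{DG}, endomorphisms are first written on the right, and an anti-involution is then applied in order to reverse products. Composing on the left makes that step unnecessary. The factor $\boldsymbol q^{-d(A)}$ printed there is a misprint for $\up^{-d(A)}$, which is the factor used in the proofs.}
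$$d(A)=\sum_{i>k,\ j<l}a_{i,j}a_{k,l}+\sum_{i}\sum_{j<l}(-1)^{\hat i}a_{i,j}a_{i,l}.$$

\begin{lemma}\label{same}
We have $\xi_A=\up^{-d(A)}N_{A'}$.
\end{lemma}
\begin{proof}
Both maps kill $\bfT_\mu$ for $\mu\ne\la$. The vector $v_{\bsi_\la}T_{y^{-1}}$ is a multiple of $v_{\bsi_\la y^{-1}}$, so only those $y$ in $\fS_\la$ contribute to $N_{A'}(v_{\bsi_\la})$. For these, $v_{\bsi_A}T_y=\pm v_{\bsi_Ay}$. The words $\bsi_Ay$ are distinct, and each has weight $\bsa_j$ in its $j$th block. Hence $N_{A'}$ is a multiple of $\xi_A$ by Proposition \ref{basis}, and the coefficient of $w_{\bsi_A}$ in $N_{A'}(w_\la)$ is $\up^{\inv(\bsi_A)+b(\ro(A))-b(\la)}$. Now
\begin{align*}
\inv(\bsi_A)+b(\ro(A))&=d(A)+\sum_{i,j}(-1)^{\hat i}\binom{a_{i,j}}2,\\
b(\la)&=\sum_j(-1)^{\hat j}\pi(\bsa_j)+\sum_{i,j}(-1)^{\hat j}\binom{a_{i,j}}2.
\end{align*}
The two binomial sums agree, since $a_{i,j}\le1$ when $\hat i\ne\hat j$. So the coefficient is $\up^{d(A)}\prod_j\up_j^{-\pi(\bsa_j)}$, which is $\up^{d(A)}$ times the coefficient of $w_{\bsi_A}$ in \eqref{xi}.
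\end{proof}

\section{Multiplication formulas}

The signs of \cite[\S6]{DG} are governed by the integers
$$\bar A=\sum_{m<j<l}|\bsa_j|_1|\bsa_l|_0,\qquad
\sigma(k,A)=\begin{cases}
\sum_{j<k}|\bsa_j|_1,&\text{if }k\le m;\\
\sum_{j\le m}|\bsa_j|_1+\sum_{l>k}|\bsa_l|_0,&\text{if }k>m.
\end{cases}$$
Note that $\sigma(k,A)$ does not involve the diagonal of $A$. Put $\zeta_A=(-1)^{\bar A}\xi_A$ for $A\in M(m|n)$, and $\zeta_A=0$ for every other integer matrix. For a given $h$, put $D_k=E_{h,k}-E_{h+1,k}$ and
$$t_k(A)=(-1)^{\vep\sigma(k,A)}\up^{\sum_{j>k}\bsa_j\centerdot\al_h},\qquad
t'_k(A)=(-1)^{\vep\sigma(k,A)}\up^{-\sum_{j<k}\bsa_j\centerdot\al_h}.$$

\begin{lemma}\label{short}
For $A\in M(m|n)$, we have $K_i\zeta_A=\up_i^{\ro(A)_i}\zeta_A$, $\zeta_AK_i=\up_i^{\co(A)_i}\zeta_A$ and
$$E_h\zeta_A=\sum_{k=1}^Nt_k(A)[a_{h,k}+1]\zeta_{A+D_k},\qquad
F_h\zeta_A=\sum_{k=1}^Nt'_k(A)[a_{h+1,k}+1]\zeta_{A-D_k}.$$
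\end{lemma}
\begin{proof}
The first two formulas hold because $\xi_A$ maps $\bfT_{\co(A)}$ into $\bfT_{\ro(A)}$ and kills the other weight spaces. For the last two it suffices to evaluate at $w_{\co(A)}$. Applying \eqref{leibniz} and Lemma \ref{column}(2) to \eqref{xi} gives the stated formulas with $\xi$ in place of $\zeta$, and with $\sum_{j<k}|\bsa_j|_1$ in place of $\sigma(k,A)$.

Passing from $A$ to $A\pm D_k$ leaves $\bar A$ unchanged unless $h=m<k$. In that case $|\bsa_k|_0$ and $|\bsa_k|_1$ each change by $1$, so modulo $2$ the change in $\bar A$ is $\sum_{m<j<k}|\bsa_j|_1+\sum_{l>k}|\bsa_l|_0$. Adding $\sum_{j<k}|\bsa_j|_1$ gives $\sigma(k,A)$ modulo $2$.
\end{proof}

For an integer matrix $A$ with zero diagonal and $\bsj\in\mathbb Z^N$, define, as in \cite{DG},
$$A(\bsj)=\sum_{\mu\in\mathbb N^N}\up^{\mu\centerdot\bsj}\zeta_{A+\mu}\in\bsS(m|n).$$
This is zero unless $A\in M(m|n)^\pm$, and it is homogeneous of parity $\sum_{i,j}(\hat i+\hat j)a_{i,j}$. Let $\fA(m|n)$ be the span of all the $A(\bsj)$.

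\begin{lemma}\label{indep}
The $A(\bsj)$ with $A\in M(m|n)^\pm$ and $\bsj\in\mathbb Z^N$ form a basis of $\fA(m|n)$.
\end{lemma}
\begin{proof}
Different matrices $A$ involve disjoint sets of the $\xi_B$. For a fixed $A$, the functions $\mu\mapsto\up^{\mu\centerdot\bsj}$ are distinct characters of the monoid $\mathbb N^N$, and so are linearly independent.
\end{proof}

\begin{proposition}\label{long}
We have $K_i^{\pm1}=O(\pm\bse_i)$, $E_h=E_{h,h+1}(\mathbf0)$ and $F_h=E_{h+1,h}(\mathbf0)$. For $A\in M(m|n)^\pm$ and $\bsj,\bsj'\in\mathbb Z^N$, with $t_k=t_k(A)$ and $t'_k=t'_k(A)$,
\begin{equation}\label{K}
O(\bsj')A(\bsj)=\up^{\ro(A)\centerdot\bsj'}A(\bsj+\bsj'),\qquad
A(\bsj)O(\bsj')=\up^{\co(A)\centerdot\bsj'}A(\bsj+\bsj'),
\end{equation}
\begin{equation}\label{E}
\begin{aligned}
E_hA(\bsj)={}&\sum_{k<h}t_k[a_{h,k}+1](A+D_k)(\bsj+\al_h)\\
&+t_h\up_h^{-j_h}\frac{(A-E_{h+1,h})(\bsj+\al_h)-(A-E_{h+1,h})(\bsj+\beta_h)}{\up_h-\up_h^{-1}}\\
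&+t_{h+1}\up_{h+1}^{j_{h+1}}[a_{h,h+1}+1](A+E_{h,h+1})(\bsj)\\
&+\sum_{k>h+1}t_k[a_{h,k}+1](A+D_k)(\bsj),
\end{aligned}
\end{equation}
\begin{equation}\label{F}
\begin{aligned}
F_hA(\bsj)={}&\sum_{k<h}t'_k[a_{h+1,k}+1](A-D_k)(\bsj)\\
&+t'_h\up_h^{j_h}[a_{h+1,h}+1](A+E_{h+1,h})(\bsj)\\
&+t'_{h+1}\up_{h+1}^{-j_{h+1}}\frac{(A-E_{h,h+1})(\bsj-\al_h)-(A-E_{h,h+1})(\bsj+\beta_h)}{\up_{h+1}-\up_{h+1}^{-1}}\\
&+\sum_{k>h+1}t'_k[a_{h+1,k}+1](A-D_k)(\bsj-\al_h).
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
The element $\zeta_{\diag(\mu)}$ is the projection onto $\bfT_\mu$. Thus $O(\bsj')=\prod_iK_i^{j'_i}$, and \eqref{K} follows from Lemma \ref{short}.

Next apply Lemma \ref{short} to each $\zeta_{A+\mu}$ in $A(\bsj)$, and sum over $\mu$ for one column $k$ at a time. The dependence of the coefficients on $\mu$ is as follows.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
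&k<h&k=h&k=h+1&k>h+1\\\hline
t_k(A+\mu)/t_k&\up^{\mu\centerdot\al_h}&\up_{h+1}^{-\mu_{h+1}}&1&1\\
t'_k(A+\mu)/t'_k&1&1&\up_h^{-\mu_h}&\up^{-\mu\centerdot\al_h}
\end{array}$$
This gives the first and last lines of both formulas at once. In \eqref{E}, the column $k=h+1$ contributes only when $\mu_{h+1}>0$, and re-indexing by $\mu-\bse_{h+1}$ gives the third line. For $k=h$, put $\nu=\mu+\bse_h$. The coefficient of $\zeta_{A-E_{h+1,h}+\nu}$ is $t_h$ times
$$\up^{\mu\centerdot\bsj}\up_{h+1}^{-\mu_{h+1}}[\mu_h+1]
=\up_h^{-j_h}\frac{\up^{\nu\centerdot(\bsj+\al_h)}-\up^{\nu\centerdot(\bsj+\beta_h)}}{\up_h-\up_h^{-1}}.$$
The right side vanishes when $\nu_h=0$, so we may sum over all $\nu\in\mathbb N^N$. This gives the second line. The middle lines of \eqref{F} come from the same two substitutions with $h$ and $h+1$ interchanged.

Finally, taking $A(\bsj)=O(\mathbf0)=1$ identifies $E_h$ and $F_h$.
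\end{proof}

\begin{remark}
These are the formulas of \cite[Props.~6.5, 6.6]{DG}. To put them in the form printed there, substitute $\up_{h+1}=\up_h^{(-1)^\vep}$ and $[a+1]=\up_i^a(1+\up_i^{-2}+\cdots+\up_i^{-2a})$, taking $i=h$ in \eqref{E} and $i=h+1$ in \eqref{F}.
\end{remark}

\section{The realisation theorem}

For an integer matrix $A$, let $A^\pm$ be $A$ with its diagonal replaced by zeros, and put
$$\hgt(A)=\sum_{i,j}|i-j|\,a_{i,j},\qquad\|A\|=\sum_{i,j}(i-j)^2a_{i,j}.$$
The second function is a variant of the norm used in \cite{BLM,DG}. Both are additive and ignore the diagonal. The term of \eqref{E} or \eqref{F} that comes from column $l$ involves only the matrix $(A+D_l)^\pm$ or $(A-D_l)^\pm$, respectively. All that we need to know about these matrices is that
\begin{equation}\label{key}
\hgt(D_l)=\pm1,\qquad\text{and}\qquad\|D_l\|=2(l-h)-1\ \text{ is strictly increasing in }l.
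\end{equation}

Let $\bfU_d$ be the span of those products of generators in which at most $d$ factors are of the form $\sfE_h$ or $\sfF_h$. Let $\fA_d$ be the span of the $A(\bsj)$ with $\hgt(A)\le d$. Both are left modules over the Laurent polynomial ring $P$ in $\sfK_1,\dots,\sfK_N$. By Lemma \ref{indep} and \eqref{K}, $\fA_d$ is free over $P$ on the elements $A(\mathbf0)$, so its rank is the finite number
$$p_d=\#\{A\in M(m|n)^\pm\mid\hgt(A)\le d\}.$$

\begin{proposition}\label{onto}
For every $d\ge0$, we have $\eta(\bfU_d)=\fA_d$.
\end{proposition}
\begin{proof}
By Proposition \ref{long} and \eqref{key}, $E_h$ and $F_h$ map $\fA_d$ into $\fA_{d+1}$. Since $1\in\fA_0$, this gives $\eta(\bfU_d)\subseteq\fA_d$.

For the converse we show, by induction on $\|A\|$, that $A(\bsj)\in\eta(\bfU_{\hgt(A)})$ for all $A\in M(m|n)^\pm$ and all $\bsj$. By \eqref{K}, it is enough to treat $\bsj=\mathbf0$. The case $A=O$ is clear, so let $A\ne O$ and $d=\hgt(A)$.

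Suppose first that $A$ has a nonzero entry above the diagonal. Let $k$ be the last column containing such an entry, and let $a_{h,k}$ be the lowest such entry in that column. Put $B=(A-D_k)^\pm$. Either $k=h+1$ or $a_{h+1,k}=0$, so $B\in M(m|n)^\pm$. Moreover, $\hgt(B)=d-1$ and $\|B\|<\|A\|$. Expand $E_hB(\mathbf0)$ by \eqref{E}.
\begin{itemize}
\item A column $l>k$ contributes nothing, since $b_{h+1,l}=0$.
\item Column $k$ contributes $t_k(B)[a_{h,k}]A(\mathbf0)$, a nonzero multiple of $A(\mathbf0)$.
\item A column $l<k$ contributes only the matrix $C=(B+D_l)^\pm$, and \eqref{key} gives $\|C\|<\|A\|$ and $\hgt(C)\le d$.
\end{itemize}
By induction, $E_hB(\mathbf0)$ and the terms with $l<k$ lie in $\eta(\bfU_d)$. Hence so does $A(\mathbf0)$.

Otherwise $A$ is strictly lower triangular. Let $k$ be its first nonzero column and $a_{h+1,k}$ the highest nonzero entry in that column, so that $k\le h$. Put $B=(A+D_k)^\pm$. Either $k=h$ or $a_{h,k}=0$, so again $B\in M(m|n)^\pm$, with $\hgt(B)=d-1$ and $\|B\|<\|A\|$. Expand $F_hB(\mathbf0)$ by \eqref{F}. The columns $l<k$ contribute nothing, since $b_{h,l}=0$. Column $k$ contributes $t'_k(B)[a_{h+1,k}]A(\mathbf0)$. A column $l>k$ contributes only $C=(B-D_l)^\pm$, with $\|C\|<\|A\|$ and $\hgt(C)\le d$. We conclude as before.
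\end{proof}

\begin{lemma}\label{bound}
The $P$-module $\bfU_d$ is generated by $p_d$ elements.
\end{lemma}
\begin{proof}
Let $\bfU^+_s$ and $\bfU^-_s$ be the spans of the products of exactly $s$ of the $\sfE_h$ and of the $\sfF_h$, respectively. The relations \eqref{rel} give $\bfU_d=\sum_{s+s'\le d}P\,\bfU^-_s\bfU^+_{s'}$. The algebra $\bfU$ is graded by $\deg\sfE_h=1$, $\deg\sfF_h=-1$ and $\deg\sfK_i=0$, and $\sfE_{i,j}$ has degree $j-i$. So each $\bfU^\pm_s$ is spanned by those monomials in (F2) for which $\hgt(A)=s$. Finally, the pairs consisting of a matrix in $M(m|n)^-$ and a matrix in $M(m|n)^+$, of total height at most $d$, are $p_d$ in number.
\end{proof}

We can now prove the main theorem of \cite{DG}.

\begin{theorem}[{\cite[Thm.~9.4]{DG}}]
The space $\fA(m|n)$ is a subsuperalgebra of $\bsS(m|n)$, and $\eta:\bfU(\mathfrak{gl}_{m|n})\to\fA(m|n)$ is an isomorphism of superalgebras. Thus $\bfU(\mathfrak{gl}_{m|n})$ has the homogeneous basis
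$$\{A(\bsj)\mid A\in M(m|n)^\pm,\ \bsj\in\mathbb Z^{m+n}\},$$
which contains the generators $O(\pm\bse_i)$, $E_{h,h+1}(\mathbf0)$ and $E_{h+1,h}(\mathbf0)$, and its multiplication is given by \eqref{K}, \eqref{E} and \eqref{F}.
\end{theorem}
\begin{proof}
By Proposition \ref{onto}, the image of $\eta$ is $\fA(m|n)$, which is therefore a subsuperalgebra. By Lemma \ref{bound} and Proposition \ref{onto}, for each $d$ there are surjective $P$-linear maps
$$P^{p_d}\longrightarrow\bfU_d\overset{\eta}{\longrightarrow}\fA_d\cong P^{p_d}.$$
Their composite has a right inverse, so its determinant is a unit and it is bijective. Hence $\eta$ is injective on every $\bfU_d$, and so on $\bfU$. The remaining assertions are Lemma \ref{indep} and Proposition \ref{long}.
\end{proof}

\end{document}
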